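\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A sharp selftrapping threshold and critical speeds for lattices with ramped nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a discrete nonlinear Schr\"odinger chain whose nonlinearity $\beta(z)$ grows with time $z$. We prove that every wavepacket selftraps, in every bounded potential, if $\int^\infty\beta(z)z^{-2}dz$ diverges. This covers linear ramps of any speed $c_0$. On the ordered chain the condition is also necessary. There the largest final participation number that a linear ramp can produce from packets of a given initial width is $\exp[\Theta(1/c_0)]$. Anderson disorder of any strength lowers it to at most $\exp[O(c_0^{-1/2})]$. On $N$ sites the corresponding critical ramping speed is of order $1/\ln N$ without disorder and $O(1/\ln^2N)$ with disorder. For superlinear power-law ramps the norm on every site converges.
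\end{abstract}

\maketitle

\section{Introduction}

Nonlinearity acts on an Anderson localized wavepacket in two opposite ways. It couples the normal modes, which leads to subdiffusion in simulations~\cite{fks}. It also shifts frequencies, which can trap part of the packet. For constant and sufficiently strong nonlinearity, Kopidakis, Komineas, Flach and Aubry deduced from the conservation of norm and energy that the participation number stays bounded~\cite{kkfa} (see also~\cite{sw}). Other rigorous results give localization over long finite times~\cite{wz,spl}, or exclude power-law dilution in chains without linear coupling~\cite{dghh}. All of these concern a nonlinearity that is constant in time.

Vicencio and Flach~\cite{vf} proposed to control the spreading with a ramp $\beta=c_0z^\mu$. For $\mu=1$ they found numerically a critical speed, above which a packet fails to fill a finite chain. From a phenomenological diffusion law they argued that a linear ramp on an infinite chain always ends in selftrapping. Ramps with $\mu\le1/2$ were later used to accelerate subdiffusion towards normal diffusion~\cite{grf,mf}. To our knowledge these predictions have not been proved. The argument of Ref.~\cite{kkfa} does not apply as it stands, since the energy is not conserved and the frequency shift of a ballistic packet is only of order $c_0$.

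Here we prove selftrapping under linear ramps for all speeds, potentials and initial states. We find the exact class of ramps with this property, and obtain matching upper and lower bounds on the largest final packet size in the ordered chain. We then show that disorder enlarges the class of trapping ramps and lowers the critical speed. No assumption about chaos or dephasing is made.

\section{Model}

\subsection{Equations of motion}

We use the model of Ref.~\cite{vf},
\begin{equation}
-i\dot\psi_l=(H\psi)_l+\beta(z)n_l\psi_l,\qquad
(H\psi)_l=\epsilon_l\psi_l+\psi_{l+1}+\psi_{l-1},
\label{eq}
\end{equation}
with $n_l=|\psi_l|^2$, $\sum_ln_l=1$ and $|\epsilon_l|\le W/2$. The chain is either $\mathbb Z$ ($N=\infty$) or $-N/2<l\le N/2$, in which case $\psi$ is set to zero outside. Solutions are unique and global in $\ell^2$, because the norm is conserved. We write $\|\cdot\|$ for the $\ell^2$ norm, $\nabla f_l=f_{l+1}-f_l$ and $\Delta=4+W$.

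A \emph{ramp} is a continuous, nondecreasing, unbounded function with $\beta(0)=0$ that is positive and $C^1$ for $z>0$. We define
\[
Q=\frac1P=\sum_ln_l^2,\qquad I(z)=\int_0^z\dot\beta\,Q\,ds,\qquad
\Gamma(z_0,z_1)=\int_{z_0}^{z_1}\frac{\beta(z)}{z^2}\,dz .
\]
As in Ref.~\cite{kkfa}, a packet is \emph{selftrapped} if its participation number $P$ stays bounded. The effective frequency $-\langle\psi,H\psi\rangle-\beta Q$ of Ref.~\cite{vf} then leaves the spectrum permanently. Let $\mathcal B_R$ be the set of states with at least half of their norm on $|l|\le R$. Every state belongs to some $\mathcal B_R$.

\subsection{The linear case}

By \emph{Anderson disorder} we mean that the $\epsilon_l$, $l\in\mathbb Z$, are independent and uniform on $[-W/2,W/2]$, with $W>0$. Finite chains are cut from one such realization. We use the theorem of Kunz and Souillard~\cite{ks}: for every $W>0$ there are $C,\alpha>0$ such that, on $\mathbb Z$,
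\begin{equation}
\mathbb E\sup_t\big|(e^{itH})_{jm}\big|\le Ce^{-4\alpha|j-m|}.
\label{ks}
\end{equation}

\subsection{The nonlinear case}

We need two standard light cone bounds (compare~\cite{zhang}). With $J_l=2\im(\psi_l^*\psi_{l+1})$ one has $\dot n_l=J_{l-1}-J_l$. Hence, for bounded weights $f$,
\begin{equation}
\frac{d}{dz}\sum_lf_ln_l=\sum_lJ_l\nabla f_l,\qquad \sum_l|J_l|\le2 .
\label{cont}
\end{equation}
Taking $f=1$ on $|l|\le R$, decreasing linearly to zero over a distance $L$, gives
\begin{equation}
\sum_{|l|\le R+L}n_l(z)\ge\sum_{|l|\le R}n_l(s)-\frac{2|z-s|}{L}.
\label{cone}
\end{equation}
Truncations of $f_l=\max(1,e^{|l|-R})$ satisfy $|\nabla f_l|\le2\sinh(\frac12)\sqrt{f_lf_{l+1}}$, and $4\sinh(\frac12)<3$. So if $\psi(s)$ is supported in $|l|\le R$, Gronwall's inequality gives
\begin{equation}
n_l(z)\le e^{3|z-s|+R-|l|}.
\label{tail}
\end{equation}

\section{Results}

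\begin{theorem}[selftrapping]\label{t1}
For every ramp, bounded potential and initial state, $P_\infty=\lim_{z\to\infty}P(z)$ exists in $[1,\infty]$, and
\begin{equation}
\left|\frac1{P(z)}-\frac1{P_\infty}\right|\le\frac{2\Delta}{\beta(z)}.
\label{rate}
\end{equation}
The packet is selftrapped if and only if $I(\infty)>2\Delta$. If $\psi(0)\in\mathcal B_R$ and $\Gamma(2R+1,Z)\ge289(2\Delta+1)$, then $P_\infty\le272(2\Delta+1)Z$. In particular, every packet is selftrapped when $\Gamma(1,\infty)=\infty$.
\end{theorem}

A packet with $P=O(\beta)$ has $I(\infty)=\infty$ and is therefore trapped. Thus the spreading law $P\sim z^{(4\mu+1)/6}$ of Ref.~\cite{vf} must terminate for all $\mu\ge1/2$. This includes normal diffusion at $\mu=1/2$, where the predicted frequency shift does not grow.

\begin{theorem}[ballistic spreading]\label{t2}
There are absolute constants $\delta,C>0$ and $z_*\ge1$ with the following property. Let $z_*\le z_0<z_1\le\infty$, and suppose that
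\[
\Gamma(z_0,z_1)\le\delta,\qquad \sup_{z_0\le z<z_1}\frac{\beta(z)}z\le\delta,\qquad W\le z_1^{-3},\qquad N\ge10z_1 .
\]
Then some solution with $\psi(0)\in\mathcal B_{9z_0}$ has $P(z)\ge z/C$ for all finite $z\in[z_0,z_1]$.
\end{theorem}

Since $\beta(z)/z\le\Gamma(z,\infty)$, a ramp with $\Gamma(1,\infty)<\infty$ meets the first two conditions for $z_1=\infty$ and large $z_0$. This gives the exact threshold.

\begin{corollary}\label{c1}
A ramp selftraps every packet of the infinite ordered chain if and only if $\int_1^\infty\beta z^{-2}dz=\infty$.
\end{corollary}

\begin{theorem}[disorder]\label{t3}
Fix $W>0$. For almost every realization of Anderson disorder:

(a) Every packet is selftrapped by every ramp with $\inf_{z\ge1}z\dot\beta/\beta>0$ and $\int_1^\infty\beta^{1/2}z^{-3/2}dz=\infty$.

(b) For each $R$ there is a $C$, independent of $N$, such that $P_\infty\le\exp(C/\sqrt{c_0})$ for $\beta=c_0z$, $0<c_0\le1$ and $\psi(0)\in\mathcal B_R$.
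\end{theorem}

For example, $\beta=z/\ln^p(z+8)$ with $1<p\le2$ traps all packets of a disordered chain, but not all packets of the ordered one.

Now let $\beta=c_0z^\mu$ and fix $R\ge9z_*$. Let $P_{\max}(c_0)$ be the supremum of $P_\infty$ over $\psi(0)\in\mathcal B_R$. On a finite chain fix $0<\nu<1$, and let $c_{cr}$ be the supremum of the speeds with $P_{\max}\ge N^\nu$ (zero if there are none). The symbol $\asymp$ denotes upper and lower bounds up to constant factors.

\begin{corollary}\label{c2}
On the infinite ordered chain, for small $c_0$,
\begin{equation}
P_{\max}=\infty\quad(\mu<1),\qquad
\ln P_{\max}\asymp\frac1{c_0}\quad(\mu=1),\qquad
P_{\max}\asymp c_0^{-1/(\mu-1)}\quad(\mu>1).
\end{equation}
For $\mu=1$ and $N\to\infty$,
\begin{equation}
c_{cr}\asymp\frac1{\ln N}\quad(W\le N^{-3}),\qquad
c_{cr}=O\Big(\frac1{\ln^2N}\Big)\quad\text{(fixed Anderson disorder, almost surely)}.
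\end{equation}
\end{corollary}

The upper bounds follow from Theorems~\ref{t1} and~\ref{t3}(b); note that Theorem~\ref{t1} bounds $P_\infty$ uniformly for $c_0\ge1$. For the lower bounds, Theorem~\ref{t2} with $z_0=z_*$ and Eq.~(\ref{rate}) give $1/P_\infty\le C/z_1+2\Delta/\beta(z_1)$. In the three cases we take
\[
z_1=\infty,\qquad z_1=z_*e^{\delta/c_0},\qquad z_1^{\mu-1}=\delta\min(1,\mu-1)/c_0 .
\]
On a finite chain we take $z_1=N/10$ and $c_0=\delta/\ln N$, which gives $P_\infty\ge{\rm const}\cdot N/\ln N$.

The upper bounds on $c_{cr}$ apply in particular to the single-site excitation of Ref.~\cite{vf} and to the stricter delocalization criterion $P_\infty>0.4N$. Our last result describes the trapped state itself.

\begin{theorem}[freezing]\label{t4}
If $\int_1^\infty dz/\beta<\infty$, then for every bounded potential and initial state $n_l(z)\to n_l^\infty$ uniformly in $l$, and $\sum_l(n_l^\infty)^2=1/P_\infty>0$. If $\beta=c_0z^\mu$ with $\mu>2$, no norm escapes: $\sum_ln_l^\infty=1$.
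\end{theorem}

\section{Selftrapping versus ballistic spreading}

\subsection{Selftrapping}

We prove Theorem~\ref{t1}. The conserved energy of Ref.~\cite{kkfa} is replaced by two monotone quantities. Put $K=\Delta/2-\langle\psi,H\psi\rangle\in[0,\Delta]$ and $Y=\beta Q-2K$. Up to a factor and an additive constant $Y$ is the Hamiltonian, so it changes only through the explicit time dependence:
\begin{equation}
\dot Y=\dot\beta Q,\qquad \frac d{dz}\frac Y\beta=\frac{2K\dot\beta}{\beta^2}.
\end{equation}
Thus $Y/\beta=Q-2K/\beta$ is nondecreasing and bounded above. It follows that $Q$ has a limit, and that
\[
Q_\infty=Q(z)-\frac{2K(z)}{\beta(z)}+\int_z^\infty\frac{2K\dot\beta}{\beta^2}\,ds .
\]
Both $2K/\beta$ and the integral lie in $[0,2\Delta/\beta(z)]$, which proves (\ref{rate}). Since $Y(z)=I(z)-2K(0)$, we also have
\begin{equation}
Q_\infty\ge\frac{I(z)-2\Delta}{\beta(z)} .
\label{crit}
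\end{equation}
So $I(\infty)>2\Delta$ implies selftrapping. Conversely, a selftrapped packet has $I(\infty)=\infty$.

Suppose that $I(Z)\ge2\Delta+1$, and choose $z\le Z$ with $I(z)=2\Delta+1$. Then (\ref{crit}) gives
\begin{equation}
P_\infty\le\beta(z)=\int_0^zP\dot I\,ds\le(2\Delta+1)\max_{s\le Z}P(s).
\label{final}
\end{equation}
For $\psi(0)\in\mathcal B_R$, Eq.~(\ref{cone}) with $L=8z$ leaves at least a quarter of the norm on at most $2R+1+16z$ sites. By the Cauchy--Schwarz inequality,
\begin{equation}
P(z)\le16(2R+1+16z).
\label{ball}
\end{equation}
Inserting this into $I$ and integrating by parts,
\[
I(Z)\ge\int_0^Z\frac{\beta\,dz}{(2R+1+16z)^2}\ge\frac{\Gamma(2R+1,Z)}{289}.
\]
Together with (\ref{final}) and (\ref{ball}), this completes the proof.

\subsection{Ballistic spreading}

We prove Theorem~\ref{t2}. We construct an expanding hydrodynamic profile forward in time, and then solve the lattice equation backward from $z_1$ close to it. The method draws on semiclassical analysis of the continuum equation~\cite{gr} and on energy estimates for gases with vacuum or damping~\cite{muk}. Backward constructions for long-range continuum equations appear in Refs.~\cite{km,shw}. On the lattice the velocity is bounded, so the expanding flow must be cut off, and the resulting error needs separate control.

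In this subsection $C$ denotes absolute constants. We first take $z_1<\infty$.

\emph{Step 1: the profile.} Let $y=x/z$, $\tau=\ln z$ and $\gamma=\beta/z$. Then $\gamma\le\delta$, $\int\gamma\,d\tau\le\delta$ and $\gamma_\tau\ge-\gamma$. Fix a smooth $g:\mathbb R\to[1,2]$ with bounded derivatives and $g(y)=\sqrt{4-y^2}$ for $|y|\le1$. Consider
\begin{equation}
A_\tau+bA_y+\tfrac12Ab_y=0,\qquad
b_\tau+bb_y+b+2\gamma\,g(y+b)AA_y=0 .
\label{euler}
\end{equation}
At $z_0$ we set $b=0$ and $A=A_0$, where $A_0\in C_c^\infty(-0.1,0.1)$ is a fixed real function with $\int A_0^2=1$.

Dividing the second equation by $4\gamma g$ makes the system symmetric hyperbolic. It therefore has a unique local $H^5$ solution, which continues as long as its $H^5$ norm is bounded~\cite{kato}. Let $X=\|A\|_{H^5}$, $B=\|b\|_{H^5}$ and
\[
F=X^2+F_b,\qquad F_b=\sum_{j=0}^5\int\frac{(\partial_y^jb)^2}{4\gamma\,g(y+b)}\,dy,\qquad
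\frac{B^2}{8\gamma}\le F_b\le\frac{B^2}{4\gamma}.
\]
While $B\le1$, the contributions to $F_\tau$ are as follows.
\begin{itemize}
\item The damping gives $-2F_b$, and the derivative of $1/\gamma$ gives at most $F_b$.
\item The top-order coupling terms combine to $-\int A\,\partial_y(\partial_y^jA\,\partial_y^jb)=\int A_y\,\partial_y^jA\,\partial_y^jb\le CBX^2$.
\item The transport terms and commutators give at most $CB(X^2+F_b)$, by integration by parts and the Sobolev product inequalities.
\item The derivative of $1/g$ obeys the same bound, since $|b_\tau|\le C(B+\gamma X^2)$.
\end{itemize}
For $B$ below an absolute constant we obtain
\[
F_\tau\le-\frac{B^2}{16\gamma}+CBX^2\le C\gamma F^2 .
\]
If $\delta$ is small, a continuity argument gives $F\le2F(\ln z_0)$ up to $z_1$. Hence
\begin{equation}
\|A\|_{H^5}\le C,\qquad \|b\|_{H^5}+\|b_\tau\|_\infty\le C\sqrt\delta .
\label{prof}
\end{equation}
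The integral $\int A^2=1$ is conserved. On a curve $dy/d\tau=b$ that starts outside $(-0.1,0.1)$, the first equation keeps $A=0$, and the second then keeps $b=0$. So $A$ and $b$ remain supported in $|y|\le0.1$.

\emph{Step 2: the phase.} Let $0<\omega\le0.1$. Choose a smooth odd $w$ with $0\le w'\le1$, with $w(y)=y$ for $|y|\le0.4$, and with $w'=0$ for $|y|\ge0.4+\omega$. Constants that depend on $w$ are written $C_\omega$. Define
\[
a(x,z)=z^{-1/2}A(y,\tau),\qquad k(x,z)=\arcsin\frac{w(y)+b(y,\tau)}2 .
\]
For small $\delta$ and $j\le3$, Eq.~(\ref{prof}) gives
\begin{equation}
|\sin k|\le\tfrac14,\quad |k_x|\le\frac{0.53}z,\quad |k_z|\le\frac{0.27}z,\quad
|\partial_x^jk|\le\frac{C_\omega}{z^j},\quad |\partial_x^ja|\le\frac C{z^{j+1/2}} .
\label{kb}
\end{equation}
For $|y|\le0.4$ one can replace $C_\omega$ by $C$. The first equation in (\ref{euler}) becomes
\begin{equation}
a_z+2a_x\sin k+a(\sin k)_x=0.
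\label{tr}
\end{equation}
Choose $\phi$ with $\phi_x=k$ such that $V=2\cos k-\beta a^2-\phi_z$ vanishes at $x=0$. The second equation in (\ref{euler}) says that $V_x=0$ for $|y|\le0.4$, so $V=0$ there. Elsewhere $V_x=(y-w)w'/(2z\cos k)$, so $|V_x|\le\omega/z$.

\emph{Step 3: the error equation.} Evaluate $a$ and $\phi$ at $x=l$ and write
\[
(-1)^l\psi_l^*=v_le^{i\phi_l},\qquad v=a+r,\qquad q=|v|^2-a^2 .
\]
We take the solution of (\ref{eq}) with $v(z_1)=a/\|a\|$. Put $p_l=\nabla\phi_l$, $\kappa_l=\cos p_l\ge0.96$, $s_l=\sin p_l$, and
\[
(\mathsf Lv)_l=\kappa_{l-1}\nabla v_{l-1}-\kappa_l\nabla v_l,\qquad
(\mathsf Dv)_l=s_lv_{l+1}-s_{l-1}v_{l-1},\qquad
U_l=V+\kappa_l+\kappa_{l-1}-2\cos k .
\]
The operator $\mathsf L$ is real symmetric and $\mathsf D$ is real antisymmetric. Equation (\ref{eq}) reads $\dot v=-i(\mathsf L+\beta q-U)v-\mathsf Dv+\zeta$ on $\mathbb Z$. Here $\zeta_l=-i\epsilon_lv_l$, except on the two sites just outside a finite chain, where $|\zeta_l|$ equals the amplitude at the adjacent end. Our hypotheses and (\ref{tail}) give $\|\zeta\|\le Cz^{-3}$. Thus
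\begin{equation}
\dot r=-i(\mathsf Lr+\beta qv)-\mathsf Dr+iUr+S,\qquad
S=i(U-\mathsf L)a-(\dot a+\mathsf Da)+\zeta .
\label{err}
\end{equation}

We have $(\mathsf Da)_l=\Xi(1)-\Xi(-1)$, where $\Xi(u)=a(l+u)\sin\int_0^1k(l+ut)\,dt$. Even orders cancel in the Taylor expansion, and $2\Xi'(0)=-\dot a$ by (\ref{tr}). Likewise $\kappa_l+\kappa_{l-1}-2\cos k$ is a second difference in $u$, so it is $O(z^{-2})$ with gradient $O(z^{-3})$. From (\ref{kb}) we get
\begin{equation}
|Ua|+|\mathsf La|\le Cz^{-5/2},\qquad
|\nabla(Ua)|+|\nabla\mathsf La|+|\dot a+\mathsf Da|\le Cz^{-7/2}.
\label{res}
\end{equation}
These terms are supported on $O(z)$ sites. Therefore $\|S\|\le Cz^{-2}$ and $\|\nabla S\|\le Cz^{-3}$.

Fix a smooth $\chi$ with values in $[0,1]$, equal to $0$ for $|y|\le0.2$ and to $1$ for $|y|\ge0.3$. Set $\chi_l=\chi(l/z)$ and $\sigma_l=s_l-s_{l-1}$. Since $(\sin k)_{xx}=(w''+b_{yy})/(2z^2)$,
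\begin{equation}
|\nabla U|\le\frac{\omega\chi}z+\frac{C_\omega}{z^3},\qquad
|\nabla\sigma|\le\frac{C\sqrt\delta+C_\omega\chi}{z^2}+\frac{C_\omega}{z^3}.
\label{grad}
\end{equation}

\emph{Step 4: the energy of the error.} With $h=\nabla r$, define
\[
\E=\E_1+\E_2+\E_3+\E_4=\sum_l\kappa_l|h_l|^2+\frac\beta2\|q\|^2+\frac{\|r\|^2}{z^2}+\omega\|\chi r\|^2 .
\]
Assume for now that $\E\le z^{-3}$. Then $\|v\|_\infty\le Cz^{-1/2}$ and $\|h\|\le Cz^{-3/2}$. We also have $\beta\|q\|\le\sqrt{2\delta z\E}$. Call a term \emph{small} if its modulus is at most
\[
\big(C\sqrt\omega+C\sqrt\delta+C_\omega/z\big)\,\E/z+Cz^{-3}\sqrt\E .
\]
Since $\mathsf Lr+\beta qv=\partial(\E_1+\E_2)/\partial r^*$, the first term in (\ref{err}) leaves $\E_1+\E_2$ unchanged. We omit it in (i) and (ii).

(i) For $\E_1$ we use the identity
\[
\nabla(\mathsf Dr)_l=s_{l+1}h_{l+1}-s_{l-1}h_{l-1}+\sigma_{l+1}h_l+r_l\nabla\sigma_l .
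\]
Together with $\nabla(Ur)_l=U_{l+1}h_l+r_l\nabla U_l$, it shows that the contribution to $\dot\E_1$ is
\[
\sum_l\Big[(\dot\kappa_l-2\kappa_l\sigma_{l+1})|h_l|^2-2\sin(\nabla p_l)\re(h_l^*h_{l+1})\Big]
+2\re\sum_l\kappa_lh_l^*\big[(i\nabla U_l-\nabla\sigma_l)r_l+\nabla S_l\big].
\]
By (\ref{kb}), the first sum is at least $-(0.07+4\cdot0.53)\|h\|^2/z\ge-2.3\,\E_1/z$. The second is small by (\ref{grad}).

(ii) In $\dot\E_2$ the term with $\dot\beta$ is nonnegative. The contribution to $\dot q_l$ is $j_{l-1}-j_l+\rho_l$, where
\[
j_l=s_l(q_l+q_{l+1}-e_l),\qquad e=|\nabla v|^2-|\nabla a|^2,\qquad
\rho=-2a(\dot a+\mathsf Da)-2(\mathsf La)\im r+2\re(v^*\zeta).
\]
Summation by parts gives the contribution
\[
-\beta\sum_l\sigma_lq_l^2-\beta\sum_ls_le_l\nabla q_l+\beta\sum_lq_l\rho_l
\]
to $\dot\E_2$. The first term is at least $-1.06\,\E_2/z$. The other two are small, because $\|e\|\le Cz^{-3/2}\|h\|$ and $\|\rho\|\le Cz^{-7/2}+Cz^{-5/2}\|r\|$.

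(iii) We have $\frac d{dz}\|r\|^2=2\re\langle r,S-i\beta qa\rangle$, whose modulus is at most $C\|r\|(z^{-2}+\sqrt{\delta\E})$. So $\dot\E_3=-2\E_3/z$ up to a small term.

(iv) For $\E_4$ we use (\ref{cont}). On the support of $\chi$ and on the neighbouring sites $v=r$, so that
\[
J_l=s_l\big(|r_l|^2+|r_{l+1}|^2-|h_l|^2\big)+2\kappa_l\im(r_l^*h_l).
\]
The coefficient of $|r_l|^2$ in $\frac d{dz}\|\chi r\|^2$ is
\[
\partial_z\chi_l^2+s_l\nabla(\chi^2)_l+s_{l-1}\nabla(\chi^2)_{l-1}=(2\sin k-y)\,\partial_x\chi^2+O(z^{-3}),
\]
by the same symmetric Taylor expansion as in Step 3. Where $\chi$ varies we have $2\sin k=y$, so this coefficient is $O(z^{-3})$. Using $|\nabla(\chi^2)|\le C(\chi/z+z^{-2})$, we find
\[
|\dot\E_4|\le\frac{C\omega}z\Big(\frac{\|r\|^2}{z^2}+\|h\|^2+\|\chi r\|\,\|h\|\Big),
\]
which is small.

\emph{Step 5: closing the estimate.} Choose $\omega$ and $\delta$ small, and then $z_*$ large. Adding (i)--(iv), we get
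\[
\dot\E\ge-\frac{3\E}z-Cz^{-3}\sqrt\E\qquad\text{whenever }\E\le z^{-3}.
\]
The trapezoidal rule gives $\|a\|^2=1+O(z^{-2})$, so $\E(z_1)\le Cz_1^{-4}$. Integrating backward from $z_1$,
\[
\sqrt{z^3\E(z)}\le\sqrt{z_1^3\E(z_1)}+C\int_z^{z_1}t^{-3/2}dt\le Cz^{-1/2}.
\]
For large $z_*$ the right side is below $1/2$. By continuity the assumption $\E\le z^{-3}$ holds on all of $[z_0,z_1]$, and
\begin{equation}
\|r(z)\|\le C/z .
\label{rb}
\end{equation}

If $z_1=\infty$, take final times tending to infinity. The profile does not depend on them. The amplitudes $\psi_l$ are equicontinuous on bounded intervals, so a subsequence converges site by site to a solution of (\ref{eq}). By Fatou's lemma this solution lies in $\ell^2$ and obeys (\ref{rb}). Its conserved norm therefore equals $\lim\|a\|=1$.

In both cases $Q\le\|v\|_\infty^2\le C/z$. At $z_0$ at least three quarters of the norm lie on $|l|\le z_0$, so (\ref{cone}) with $L=8z_0$ gives $\psi(0)\in\mathcal B_{9z_0}$. This proves Theorem~\ref{t2}.

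\subsection{Disorder}

We prove Theorem~\ref{t3}. We write the current through suitable bonds as a time derivative plus a quartic remainder. Decompositions of this kind were used for constant nonlinearity in Refs.~\cite{dghh,dhp}. We need only the lowest order, which has no small denominators. Our claim is that, almost surely, for $\psi(0)\in\mathcal B_R$ and $z\le N$,
\begin{equation}
P(z)\le C\,G(z),\qquad G(z)=1+\int_0^z\beta Q\,ds ,
\label{pg}
\end{equation}
where $C$ depends only on $R$, $W$ and the realization.

Let $H$ act on $\mathbb Z$, and let $\Theta_x$ project onto $l>x$. Let $d_x(m)$ be the sum of $\sup_t|(e^{itH})_{jm}|$ over all $j$ separated from $m$ by the bond $(x,x+1)$. Call $x$ \emph{good} if $d_x(m)\le C_0e^{-2\alpha|m-x|}$ for all $m$. By (\ref{ks}) and Markov's inequality, we can fix $C_0$ so that this has probability at least $3/4$. By the ergodic theorem there is almost surely an $L_0\ge R$ such that, for all $L\ge L_0$, each of $(R,R+L]$ and $[-R-L,-R)$ contains at least $L/2$ good points.

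The $m$th column of the Hermitian matrix $e^{itH}\Theta_xe^{-itH}-\Theta_x$ has norm at most $d_x(m)$. Its $(l,m)$ entry is therefore bounded by $\sqrt{d_x(l)d_x(m)}$. Let $\Omega_x$ be a weak limit point of its averages over $0\le t\le T$ as $T\to\infty$. Then $\Theta_x+\Omega_x$ commutes with $H$, and for good $x$
\[
|(\Omega_x)_{lm}|\le C_0e^{-\alpha|l-x|-\alpha|m-x|}.
\]
Since $\Theta_x$ commutes with multiplication by $n$, on the infinite chain
\[
\frac d{dz}\langle\psi,(\Theta_x+\Omega_x)\psi\rangle=i\beta\langle\psi,[\Omega_x,n]\psi\rangle .
\]
H\"older's inequality gives
\[
|\langle\psi,\Omega_x\psi\rangle|\le C\sum_le^{-\alpha|l-x|}n_l,\qquad
|\langle\psi,[\Omega_x,n]\psi\rangle|\le C\sum_le^{-\alpha|l-x|}n_l^2 .
\]
A solution on a finite chain obeys the equation on $\mathbb Z$ up to a bounded source on the two sites just outside the ends, where $\psi=0$. For $|x|\le N/4$ this adds $O(e^{-\alpha N/4})$ to the derivative. Put $M_x=\sum_{l>x}n_l$. Integrating up to $z\le N$ and summing over $x$, we find in both cases
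\[
\sum_{x\ {\rm good},\ |x|\le N/4}|M_x(z)-M_x(0)|\le C_1G(z).
\]

Let $L=\max(L_0,16C_1G)$. If $8L>N$, then $P\le N<8L$. Otherwise each of the two intervals above contains a good $x$ with $|M_x(z)-M_x(0)|\le1/8$. At least a quarter of the norm then lies between these two bonds, on at most $4L$ sites, so $P\le64L$. This proves (\ref{pg}).

Now $\dot G=\beta Q\ge\beta/(CG)$, and hence
\[
G(z)^2\ge\frac2C\int_0^z\beta\,ds\ge\frac{z\beta(z/2)}C .
\]
If $z\dot\beta\ge\mu_0\beta$ for $z\ge1$, an integration by parts gives
\[
I(Z)\ge\mu_0\int_1^Z\frac{\dot G}z\,dz\ge\mu_0\Big(\int_1^Z\frac G{z^2}\,dz-G(1)\Big).
\]
Under the hypotheses of (a) this diverges for $N=\infty$, and Theorem~\ref{t1} applies. For finite $N$, part (a) is trivial.

For $\beta=c_0z$ with $c_0\le1$ we get $I(Z)\ge\sqrt{c_0/C}\,\ln Z-2$. This reaches $2\Delta+1$ at $Z=\exp(C'/\sqrt{c_0})$. If $Z\le N$, part (b) follows from (\ref{final}) and (\ref{ball}). If $Z>N$, it follows from $P_\infty\le N$.

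\subsection{Freezing}

We prove Theorem~\ref{t4}. The Cauchy--Schwarz inequality shows that $\int_1^\infty dz/\beta<\infty$ forces $\Gamma(1,\infty)=\infty$, so $P_\infty<\infty$. For $\theta>0$ let $\Phi_\theta=\sum_ln_l^2/(n_l+\theta)$. By (\ref{cont}),
\[
\dot\Phi_\theta=\sum_l\pi_lJ_l\nabla n_l,\qquad
\pi_l=\frac{\theta^2(n_l+n_{l+1}+2\theta)}{(n_l+\theta)^2(n_{l+1}+\theta)^2}\le\frac2\theta .
\]
For $T_l=2\re(\psi_l^*\psi_{l+1})$, Eq.~(\ref{eq}) gives $\sum_l|\dot T_l+\beta J_l\nabla n_l|\le C$, with $C$ depending only on $W$. Moreover,
\[
\Big|\frac{\partial\pi_l}{\partial n_l}\Big|\le\frac{2\pi_l}{n_l+\theta},\qquad
|T_l\dot n_l|\le4n_l|\psi_{l+1}|\big(|\psi_{l-1}|+|\psi_{l+1}|\big),
\]
and the mirror-image bounds hold for $n_{l+1}$. Thus $\sum_l|T_l\dot\pi_l|\le C/\theta$. We replace $J_l\nabla n_l$ by $-\dot T_l/\beta$ and integrate by parts, which gives, for $z'>z$,
\begin{equation}
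|\Phi_\theta(z')-\Phi_\theta(z)|\le\frac C\theta\Big(\frac1{\beta(z)}+\int_z^\infty\frac{ds}\beta\Big).
\label{phi}
\end{equation}

So the Stieltjes transforms $\Phi_\theta$ of the measures $\sum_ln_l^2\delta_{n_l}$ on $[0,1]$ converge, and these measures converge weakly. Each has at most $1/\eta$ atoms above any level $\eta>0$, so the limit has only finitely many support points above that level. If $\eta>0$ lies outside the support of the limit, then at late times no $n_l$ equals $\eta$, and by continuity none crosses it. Such levels are dense. Hence $n_l$ converges uniformly in $l$, and therefore in $\ell^2$. This proves the first claim.

It also follows that $\sum_ln_l^\infty\ge\Phi_\theta(\infty)$. Given $\eta>0$, Eq.~(\ref{cone}) places norm $1-\eta$ on at most $C_\eta z$ sites for $z\ge1$. Take $\theta=\eta/(C_\eta z)$. Since $n^2/(n+\theta)\ge n-\theta$, we have $\Phi_\theta(z)\ge1-2\eta$. The right side of (\ref{phi}) is then $O(z^{2-\mu})$. For $\mu>2$, letting $z\to\infty$ and then $\eta\to0$ gives $\sum_ln_l^\infty=1$.

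\section{Conclusions}

A ramp selftraps a packet as soon as $\int d\beta/P$ exceeds $2\Delta$. No packet spreads faster than ballistically, so under a linear ramp this integral grows at least logarithmically. This proves the selftrapping predicted in Ref.~\cite{vf}, and shows that it needs neither disorder nor diffusion. On the ordered chain some packets stay ballistic for a time exponential in $1/c_0$, and forever if $\int^\infty\beta z^{-2}dz$ converges. With Anderson disorder the trapping time is at most exponential in $c_0^{-1/2}$.

Several questions remain open. Our lower bounds use prepared initial states of bounded width, which depend on the ramp. They do not decide the estimate $c_{cr}\sim16/N$ of Ref.~\cite{vf} for a single-site excitation of the ordered chain. At fixed disorder we have only upper bounds, and they are far above the heuristic value $P_\infty\sim1/c_0$. We have not proved selftrapping in disordered chains for $1/2<\mu<1$. Finally, at $\mu=1$ we prove convergence of $P$, but not of the individual site norms.

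\begin{thebibliography}{99}
\bibitem{fks} S. Flach, D. O. Krimer and Ch. Skokos, Phys. Rev. Lett. {\bf 102}, 024101 (2009).
\bibitem{kkfa} G. Kopidakis, S. Komineas, S. Flach and S. Aubry, Phys. Rev. Lett. {\bf 100}, 084103 (2008).
\bibitem{sw} Y. Shi and T. G. Wong, arXiv:2605.20464.
\bibitem{wz} W.-M. Wang and Z. Zhang, J. Stat. Phys. {\bf 134}, 953 (2009).
\bibitem{spl} \emph{Super power-law long time dynamical localization for nonlinear disordered Schr\"odinger equation}, arXiv:2612.26818.
\bibitem{dghh} W. De Roeck, L. Giacomin, A. Hannani and F. Huveneers, arXiv:2502.02344.
\bibitem{vf} R. A. Vicencio and S. Flach, \emph{Control of wavepacket spreading in nonlinear finite disordered lattices}, arXiv:0809.2115.
\bibitem{grf} G. Gligori\'c, K. Rayanov and S. Flach, arXiv:1210.3148.
\bibitem{mf} A. Mallick and S. Flach, arXiv:2107.09385.
\bibitem{ks} H. Kunz and B. Souillard, Commun. Math. Phys. {\bf 78}, 201 (1980). For the form (\ref{ks}) see D. Damanik, \emph{A short course on one-dimensional random Schr\"odinger operators} (2011).
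\bibitem{zhang} J. Zhang, arXiv:2409.13762.
\bibitem{gr} E. Grenier, Proc. Amer. Math. Soc. {\bf 126}, 523 (1998); D. Chiron and F. Rousset, Commun. Math. Phys. {\bf 288}, 503 (2009); T. Alazard and R. Carles, arXiv:0704.2488.
\bibitem{muk} T. Makino, S. Ukai and S. Kawashima, Japan J. Appl. Math. {\bf 3}, 249 (1986); J.-F. Coulombel and T. Goudon, Trans. Amer. Math. Soc. {\bf 359}, 637 (2007).
\bibitem{km} M. Kawamoto and H. Mizutani, arXiv:2506.01871 and arXiv:2609.12518.
\bibitem{shw} J. Shen and Y. Wu, arXiv:2609.11095.
\bibitem{kato} T. Kato, Arch. Ration. Mech. Anal. {\bf 58}, 181 (1975).
\bibitem{dhp} W. De Roeck, F. Huveneers and O. A. Pro\'sniak, arXiv:2308.10572 and arXiv:2308.11243.
\end{thebibliography}

\end{document}
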